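\documentclass[11pt]{article}

\usepackage[margin=1.07in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rev}{\operatorname{rev}}

\title{Divergence of the High-Temperature Series of the Ising Model and the Self-Avoiding Walk in Every Non-Integer Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The high-temperature coefficients of the Ising model on $\Z^d$, and the numbers of self-avoiding walks on $\Z^d$, are polynomials in $d$. Since the work of Fisher and Gaunt, these polynomials have been used to define the two models in non-integer dimension. We prove that the resulting series have positive radius of convergence only when $d$ is a nonnegative integer. For every other complex $d$, we find the exact factorial growth of the coefficients. The same results hold for the $N$-vector models.
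\end{abstract}

\section{Introduction}

Let $\sum_m\chi_m(d)\beta^m$ be the high-temperature expansion of the susceptibility of the Ising model on $\Z^d$. Each coefficient $\chi_m(d)$ is a polynomial in $d$. So is the number of $m$-step self-avoiding walks on $\Z^d$. In 1964, Fisher and Gaunt used these polynomials to treat the dimension as a continuous variable \cite{FG64}. They have since been computed through order $20$ for the Ising model \cite{BP12} and through order $24$ for the self-avoiding walk \cite{CLS07}. When $d$ is a positive integer, both series converge for small $\beta$. For other values of $d$ there is no lattice, and the series itself has to serve as the model.

Non-integer dimensions became a basic tool in the theory of critical phenomena with the work of Wilson and Fisher \cite{WF72}. Their continuation is made term by term in perturbation theory, and it is a long-standing problem whether the continued models exist beyond formal series. Hogervorst, Rychkov and van Rees showed that the Wilson--Fisher fixed point is not unitary in dimension $4-\varepsilon$ \cite{HRR16}. Other obstacles to continuation in $d$ are discussed in \cite{DLR26}. On the lattice, Baker and Benofy pointed out that the continued model can lose standard properties of a ferromagnet \cite{BB82}. Gefen, Meir, Mandelbrot and Aharony proposed to realize it on fractal lattices of low lacunarity \cite{GMMA83}. Butera and Pernici noted that the polynomial interpolation has no obvious uniqueness property \cite{BP12}. For the self-avoiding walk, Graham proved factorial upper bounds for the coefficients of the polynomials that occur in the lace expansion. He also identified continuation to complex $d$ as the missing step toward Borel summability of the $1/d$ expansion \cite{Gra10}.

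The first question about the Fisher--Gaunt definition is whether the series converges. For the exactly solvable Gaussian and spherical models, the dimension enters through the power $I_0^{\,d}$ of a Bessel function \cite{GF74}, and divergence at non-integer $d$ can be read off from the zeros of $I_0$. For an interacting model the coefficients are sums of factorially many diagrams of both signs. We know of no earlier result that decides convergence in this case. We answer the question for every complex $d$.

We consider two kinds of models. A \emph{spin model} is given by an integer $N\ge1$ and an $O(N)$-invariant probability measure $\nu$ on $\R^N$. We assume that $\int(\varphi^1)^2\,d\nu=1$ and that $\int e^{c|\varphi|^2}d\nu<\infty$ for some $c>0$. The Gibbs weight is $e^{\beta H}$, where $H=\sum\varphi_y\cdot\varphi_z$ is a sum over nearest-neighbor pairs. We write $G_m(x)$ for the coefficient of $\beta^m$ in $\langle\varphi_0^1\varphi_x^1\rangle$. The $N$-vector model is the case where $\nu$ is uniform on a sphere, and $N=1$ is then the Ising model. For the \emph{self-avoiding walk}, we put $N=0$ and let $G_m(x)$ be the number of $m$-step self-avoiding walks from $0$ to $x$. In both cases, set
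$$
\chi_m(d)=\sum_{x\in\Z^d}G_m(x),\qquad e_m(d)=\sum_{|x|=1}G_{m-1}(x),
$$
where $|x|$ is the $\ell^1$ norm. These are polynomials in $d$. For a spin model, $\frac N2\sum e_m\beta^{m-1}$ is the $\beta$-derivative of the pressure. For the self-avoiding walk, $e_m$ counts rooted oriented polygons when $m\ge4$.

Put $A=\frac{N+2}{6}\bigl(\int(\varphi^1)^4d\nu-3\bigr)$ for a spin model, and $A=-1$ for the self-avoiding walk. For every $N$-vector model, $A=-1$. Let $2\rho=2.4048\ldots$ be the first positive zero of the Bessel function $J_0$, and let $h=\rho J_1(2\rho)=0.624\ldots$.

\begin{theorem}\label{thm:main}
For every spin model and for the self-avoiding walk, as $n\to\infty$,
\begin{align*}
\chi_{2n}(d)&=(-1)^n\,(2n)!\,\rho^{-2n}\,n^{-d-1}\left(\frac{A\,h^d}{\Gamma(-d)}+O\Bigl(\frac1n\Bigr)\right),\\
e_{2n}(d)&=(-1)^n\,(2n)!\,\rho^{-2n}\,n^{-d-1}\left(\frac{h^d}{\Gamma(-d)}+O\Bigl(\frac1n\Bigr)\right),
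\end{align*}
uniformly for $d$ in compact subsets of $\C$. In particular, if $d\notin\{0,1,2,\ldots\}$, then $\sum e_m(d)\beta^m$ has radius of convergence zero, and so does $\sum\chi_m(d)\beta^m$ when $A\ne0$.
\end{theorem}

Thus the continued series of the Ising model and of the self-avoiding walk converge exactly in the dimensions where a lattice exists. On graphs of bounded degree, the high-temperature coefficients of these models obey a uniform exponential bound. Hence no family of such graphs, fractal or not, reproduces all the Fisher--Gaunt coefficients, even in a limit. In Proposition~\ref{prop:zeros} we show that the continued ``numbers of self-avoiding walks'' are negative for infinitely many lengths. In Corollary~\ref{cor:carlson} we show that the divergence cannot be removed by choosing another analytic interpolation of moderate growth.

Here is the plan of the proof. We write $\chi_m(d)$ as a sum over diagrams, each of which is a partition of the times $0,\ldots,m$ of a walk. One diagram, a single closed loop, gives the main term through the zeros $t=\pm i\rho$ of $I_0(2t)$. For non-integer $d$, the value of a diagram is exponentially smaller than the bound obtained by counting its embeddings with absolute values. So the other diagrams must be estimated without losing this cancellation.

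We divide them into three groups. Diagrams with one very long loop lose a power of $m$. For diagrams with few vertices and no such loop, we show that the function replacing $I_0$ has no zeros in a suitable polydisc, and they lose an exponential factor. Diagrams with many vertices are summed together at integer dimensions $D\in[m,2m]$, where a cluster expansion is available. The bound is then carried to $d$ by polynomial extrapolation. Moving estimates between parameter values by means of a degree bound is an idea familiar from small-divisor problems; see P\'erez-Marco \cite{PM01}.

Section~\ref{sec:prelim} contains the Bessel estimates and the diagrammatic expansion. Section~\ref{sec:few} treats the first two groups of diagrams. Section~\ref{sec:main} treats the third, proves Theorem~\ref{thm:main}, and derives its consequences.

\section{Preliminaries}\label{sec:prelim}

From now on, $d$ ranges over a fixed compact subset of $\C$. Constants $C$, and those implied by $O$ and $o$, depend only on this set and on the model. They may change from line to line. We put
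$$
M_m=m!\,\rho^{-m}m^{-\Ree d-1}.
$$

\subsection{Bessel functions and simple random walk}

The facts about Bessel functions used here can be found in \cite{Wat44}. Let $\rho=\rho_1<\rho_2<\cdots$ be the positive zeros of $J_0(2u)$. Then
\begin{equation}\label{eq:product}
I_0(2t)=\prod_{i\ge1}\bigl(1+t^2/\rho_i^2\bigr),\qquad \sum_{i\ge1}\rho_i^{-2}=1,\qquad 1.2<\rho<1.203 .
\end{equation}
For $k\in\Z$, put $R_k(t)=I_k(2t)/I_0(2t)$. Thus $R_0=1$ and $R_{-k}=R_k$.

\begin{lemma}\label{lem:bessel}
If $|t|\le u<\rho$, then
$$
|\log I_0(2t)|\le-\log J_0(2u),\qquad
\sum_{k\in\Z}|R_k(t)|^2\le \frac1{J_0(2u)^2},\qquad
J_0(2u)\ge\max\Bigl\{1-u^2,\,1-\frac u\rho\Bigr\}.
$$
\end{lemma}

\begin{proof}
The first inequality and the bound $J_0(2u)\ge1-u^2$ follow from \eqref{eq:product}. With $s=u/\rho$, separating the first factor gives
$$
J_0(2u)\ge(1-s^2)\bigl(1-(\rho^2-1)s^2\bigr)\ge(1-s)(1+s)(1-0.45s^2)\ge1-s .
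$$
For $k\ge1$ we have $I_k(y)/I_{k-1}(y)=\sum_i 2y/(y^2+j_{k-1,i}^2)$, where the $j_{k-1,i}\ge2\rho$ are the positive zeros of $J_{k-1}$. Hence $|I_k(2t)/I_{k-1}(2t)|\le J_k(2u)/J_{k-1}(2u)$, and therefore $|R_k(t)|\le J_k(2u)/J_0(2u)$. The second inequality now follows from $\sum_{k\in\Z}J_k^2=1$.
\end{proof}

The number of $n$-step nearest-neighbor walks from $0$ to $x$ in $\Z^d$ is
\begin{equation}\label{eq:W}
W_n(x;d)=n!\,[t^n]\;I_0(2t)^d\prod_iR_{x_i}(t).
\end{equation}
This depends on $x$ only through its \emph{shape}, the multiset of nonzero $|x_i|$. For a fixed shape it is a polynomial in $d$, and we use \eqref{eq:W} for all $d\in\C$.

\begin{lemma}\label{lem:srw}
For a fixed shape, $W_n(x;d)=O(n^{|x|}M_n)$. Moreover,
$$
W_{2n}(0;d)=(-1)^n\,(2n)!\,\rho^{-2n}\,n^{-d-1}\left(\frac{h^d}{\Gamma(-d)}+O\Bigl(\frac1n\Bigr)\right).
$$
\end{lemma}

\begin{proof}
Write $I_0(2t)=(1+t^2/\rho^2)f(t^2)$. The entire function $f$ has no zeros in $|z|<\rho_2^2$, and $f(-\rho^2)=h$. If $x$ has $k\le|x|$ nonzero coordinates, the function in \eqref{eq:W} is $(1+t^2/\rho^2)^{d-k}$ times a function holomorphic in $|t|<\rho_2$. Both statements follow by singularity analysis \cite{FO90} at $t=\pm i\rho$. The estimates there are uniform when the exponent lies in a compact set.
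\end{proof}

\subsection{Extrapolation in the dimension}

The next lemma lets us estimate a polynomial at complex $d$ by its values on actual lattices.

\begin{lemma}\label{lem:extrap}
If $p$ is a polynomial of degree at most $n$, where $n\ge1$, then
$$
|p(d)|\le C^n\max\{|p(D)|:D=n,n+1,\ldots,2n\}.
$$
\end{lemma}

\begin{proof}
The Lagrange basis polynomial for the node $n+i$ has modulus at most $(2n+|d|)^n/(i!\,(n-i)!)$ at $d$. The sum of these bounds is $2^n(2n+|d|)^n/n!\le C^n$.
\end{proof}

\subsection{The linked-cluster expansion}

For a spin model, let $g_k=\int(\varphi^1)^{2k}d\nu/(2k-1)!!$. For the self-avoiding walk, let $g_0=g_1=1$ and $g_k=0$ for $k\ge2$. In both cases $g_0=g_1=1$ and $|g_k|\le C^k$. Define $\gamma_k$ by
$$
\sum_{k\ge1}\gamma_k\frac{z^k}{k!}=\log\sum_{k\ge0}g_k\frac{z^k}{k!}.
$$
Then $\gamma_1=1$, $\gamma_2=g_2-1$, and $|\gamma_k|\le C^k(k-1)!$.

For a spin model, invariance gives $\int e^{\xi\cdot\varphi}d\nu=\sum g_k(|\xi|^2/2)^k/k!$. So the joint moment of $\varphi^{a_1},\ldots,\varphi^{a_{2k}}$ is $g_k$ times the number of pairings that match only equal indices. The joint cumulant is $\gamma_k$ times the same number.

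Let $\Gamma$ be a connected multigraph with either two legs or none. Suppose that each vertex $v$ has even degree $2k_v$, legs included. A \emph{transition system} is a pairing of the half-edges and legs at every vertex. It splits $\Gamma$ into closed strands, together with one open strand if there are legs. Let $T(\Gamma)$ be the sum of $N^{\ell}$ over all transition systems, where $\ell$ is the number of closed strands and $0^0=1$. Let $T_0(\Gamma)$ be the number of transition systems with only one strand in all. There are $\prod_v(2k_v-1)!!$ transition systems, and
\begin{equation}\label{eq:best}
T_0(\Gamma)\ge\prod_v(k_v-1)!.
\end{equation}
Indeed, join the legs if there are any, and orient $\Gamma$ along an Euler circuit. By the BEST theorem \cite{AB51}, the number of directed Euler circuits is a positive multiple of $\prod_v(k_v-1)!$.

Let $\cP_m$ be the set of partitions of the \emph{times} $\{0,\ldots,m\}$. For $P\in\cP_m$, let $\Gamma_P$ be the multigraph whose vertices are the blocks of $P$ and whose $i$-th edge joins the blocks of $i-1$ and $i$. It has one leg at the block of $0$ and one at the block of $m$. A block $S$ then has degree $2|S|$. Define
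$$
w(P)=\frac{T(\Gamma_P)}{T_0(\Gamma_P)}\prod_{S\in P}\gamma_{|S|}.
$$
Let $r(P)$ be the number of times that lie in blocks of size at least two. Every closed strand passes through such a block, so there are at most $r(P)$ closed strands. Since $(2k-1)!!\le4^k(k-1)!$, inequality \eqref{eq:best} gives a constant $K\ge1$ such that
\begin{equation}\label{eq:wt}
|w(P)|\le\wt(P):=K^{r(P)}\prod_{S\in P}(|S|-1)!.
\end{equation}

The following lemma is the classical linked-cluster expansion \cite{Wor74}, indexed by Euler trails. A \emph{walk} is a nearest-neighbor walk starting at $0$.

\begin{lemma}\label{lem:lce}
Let $E(P;x)$ be the number of $m$-step walks that end at $x$ and are constant on each block of $P$. Then $G_m(x)=\sum_{P\in\cP_m}w(P)E(P;x)$.
\end{lemma}

\begin{proof}
Suppose first that $N=0$. Then $G_m(x)$ is the sum over walks of $\prod_yg_{k_y}$, where $k_y$ is the number of visits to $y$. Since $g_k$ is the sum of $\prod_S\gamma_{|S|}$ over the partitions of a $k$-element set, and since $T=T_0$, the formula follows.

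Let $N\ge1$. Then $m!\,G_m(x)$ is the joint cumulant, under the product measure, of $\varphi_0^1$, $\varphi_x^1$ and $m$ copies of $H$. Write $H$ as half of a sum over oriented edges. By the Leonov--Shiryaev formula \cite{LS59}, the cumulant is a sum over partitions of the $2m+2$ spin factors. Each such partition defines a multigraph $\Gamma$ with two legs and $m$ numbered, oriented edges, and only connected multigraphs occur. A block contributes only if it has even size and all its spins sit at one site. Summing over the spin components gives
$$
G_m(x)=\frac1{2^mm!}\sum_\Gamma T(\Gamma)\Bigl(\prod_v\gamma_{k_v}\Bigr)\hom(\Gamma;x).
$$
Here $\hom(\Gamma;x)$ counts the graph homomorphisms $\Gamma\to\Z^d$ that put the legs at $0$ and $x$. Each $\Gamma$ has $T_0(\Gamma)$ Euler trails from the first leg to the second. A pair consisting of $\Gamma$ and such a trail is the same as a partition $P\in\cP_m$ together with a numbering and orientation of its $m$ edges. There are $2^mm!$ of these for each $P$, and the formula follows.
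\end{proof}

This proof is algebraic. It remains valid for any complex sequence $(g_k)$ with $g_0=g_1=1$, if $\nu$ is replaced by the linear functional with the moments described above.

Put $E_d(P)=\sum_xE(P;x)$. For $P\in\cP_{m-1}$, let $P^+\in\cP_m$ be obtained by adding $m$ to the block of $0$. Then
\begin{equation}\label{eq:expansion}
\chi_m(d)=\sum_{P\in\cP_m}w(P)E_d(P),\qquad e_m(d)=\sum_{P\in\cP_{m-1}}w(P)E_d(P^+).
\end{equation}
Let $P^\circ\in\cP_m$ be the partition whose only block of size greater than one is $\{0,m\}$. At that block there are three pairings, and exactly one of them creates a closed strand. Hence
\begin{equation}\label{eq:loop}
E_d(P^\circ)=W_m(0;d),\qquad w(P^\circ)=\tfrac12(N+2)\gamma_2=A.
\end{equation}

\subsection{Chords and classes}

Fix $P\in\cP_m$. A \emph{chord} is a pair $s<s'$ of consecutive elements of a block. It \emph{covers} the steps $s+1,\ldots,s'$, where step $i$ goes from time $i-1$ to time $i$. The number of chords is $L=L(P)=\sum_S(|S|-1)$, so $L\le r(P)$.

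To each step we attach the vector in $\{0,1\}^L$ that records which chords cover it. A \emph{class} is a maximal set of steps with the same nonzero vector. Number the classes so that their sizes satisfy $m_1\ge m_2\ge\cdots$. Let $v_c$ be the vector of class $c$, and let $m_0$ be the number of uncovered steps.

A walk is constant on the blocks of $P$ if and only if the steps under each chord add up to zero. This is a condition on the sum of the steps in each class, and it applies to each coordinate of $\Z^d$ separately. By \eqref{eq:W},
\begin{equation}\label{eq:E}
E_d(P)=(2d)^{m_0}\Bigl(\prod_{c\ge1}m_c!\Bigr)\Bigl[\prod_{c\ge1}t_c^{m_c}\Bigr]\,\Theta(t)^d,
\qquad
\Theta(t)=\sum_{y\in\cK}\prod_{c\ge1}I_{y_c}(2t_c),
\end{equation}
where $\cK$ is the lattice of integer vectors $y$ with $\sum_cy_cv_c=0$. Since $\Theta(0)=1$, the right side is a polynomial in $d$ of degree at most $m$. Thus \eqref{eq:expansion} and \eqref{eq:E} hold for all $d\in\C$.

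For a set $X$ of classes, let $\rk X$ be the rank of $\{v_c:c\in X\}$.

\begin{lemma}\label{lem:chords}
\begin{enumerate}[label=(\alph*)]
\item The set of all classes has rank $L$. Every nonempty set $X$ of classes satisfies $|X|\le2\rk X-1$.
\item The sum of $\prod_S(|S|-1)!$ over the partitions of an ordered $n$-element set with $L$ chords is at most $e^nn^L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Distinct chords have distinct left ends, so the $L$ rows of the matrix $(v_c)$ are independent. Given $X$, choose $\rk X$ rows that span the row space of $(v_c)_{c\in X}$. On these rows the vectors $v_c$, $c\in X$, are still distinct and nonzero. The ends of the chosen chords bound at most $2\rk X-1$ consecutive intervals of steps. The restricted vector is constant on each of these intervals and zero outside them.

(b) The sum is the number of permutations of $n$ elements with $n-L$ cycles. This equals the $L$-th elementary symmetric function of $1,\ldots,n-1$, which is at most $n^{2L}/L!\le e^nn^L$.
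\end{proof}

\section{Estimates for individual diagrams}\label{sec:few}

\subsection{Diagrams with a dominant class}

We first show that any decoration of the long loop $P^\circ$ costs a power of $m$.

\begin{proposition}\label{prop:dominant}
There is $\varepsilon\in(0,1/2)$ with the following property. The sum of $\wt(P)|E_d(P)|$ over all $P\in\cP_m\setminus\{P^\circ\}$ with $m_1\ge(1-\varepsilon)m$ is $O(M_m/m)$.
\end{proposition}

\begin{proof}
Write $n=m_1=m-q$. Deleting the $n$ steps of the first class cuts $\{0,\ldots,m\}$ into consecutive intervals $U_0,\ldots,U_n$. A chord covers all of the deleted steps or none. Hence each chord either has both ends in one $U_i$ or joins $U_0$ to $U_n$, and at least one chord is of the second kind. If $q=0$, this forces $P=P^\circ$. So $q\ge1$.

Call $U_0\cup U_n$ the \emph{outer piece}. Call $U_i$ an \emph{insertion} if $0<i<n$ and $|U_i|>1$. Let $j$ be the number of insertions. Every step in an insertion is covered by a chord of that insertion, since otherwise it would belong to the first class. If an insertion has only one step, then $E_d(P)=0$. We may therefore assume that every insertion has at least two steps.

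For integer $d$, a \emph{placement} of a piece is a map from its times to $\Z^d$, taken up to translation, that is constant on blocks and moves by a unit vector at each step of the piece. A walk counted by $E_d(P)$ consists of placements of the $j+1$ pieces and $n$ further steps with a prescribed sum $x$. Here $x$ is the displacement from $\max U_0$ to $\min U_n$, minus the displacements across the insertions. We claim that
\begin{equation}\label{eq:gain}
j+|x|\le\tfrac23q .
\end{equation}

Consider the hyperplanes on which one coordinate has a fixed value in $\Z+\frac12$. Two lattice points at distance $k$ are separated by exactly $k$ of them, and each step crosses exactly one. A hyperplane that separates the two ends of an insertion is crossed an odd number of times in that insertion. It cannot be crossed just once, because the crossing step lies under a chord of the insertion. So an insertion with $q'\ge2$ steps contributes at most $1+\lfloor q'/3\rfloor\le\frac23q'$ to $j+|x|$.

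Next, suppose that a hyperplane separates the positions at $\max U_0$ and $\min U_n$. Some step of the outer piece crosses it, since a chord joins $U_0$ to $U_n$. Suppose that only one step $i$ does so, say in $U_0$. Then the times in $[i,\max U_0]$ lie on one side, and all other times of the outer piece lie on the other side. No chord has exactly one end in $[i,\max U_0]$. Hence a chord covers step $i$ if and only if it joins $U_0$ to $U_n$. This puts step $i$ in the first class, a contradiction. The case of a step in $U_n$ is symmetric. So an outer piece with $q'$ steps contributes at most $q'/2$ to $|x|$. This proves \eqref{eq:gain}.

Let $Y_\sigma(d)$ be the number of placements of all pieces for which $x$ has shape $\sigma$. Grouping placements by the set of coordinate directions they use shows that $Y_\sigma$ is a polynomial of degree at most $q$. We obtain the polynomial identity
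$$
E_d(P)=\sum_\sigma W_n(\sigma;d)\,Y_\sigma(d).
$$
The pieces contain $q+j+2\le4q$ times. They form a graph with $q+j+2-L$ vertices and $j+1$ components, so a spanning forest has $q+1-L$ edges. Therefore $\sum_\sigma Y_\sigma(D)\le(2D)^{q+1-L}$ for integers $D\ge q$. By Lemma~\ref{lem:extrap},
$$
\sum_\sigma|Y_\sigma(d)|\le C^qq^{\,q+1-L}.
$$

We now count the partitions with given $q$, $j$ and $L$. There are at most $m^j/j!$ choices of the indices $i$ for which $U_i$ is an insertion. There are at most $C^q$ choices for the lengths of $U_0$, $U_n$ and the insertions. By Lemma~\ref{lem:chords}(b), the partitions of the times in the pieces have total weight at most $C^qq^L$. Summing over $L\le q+1$, we find that the partitions with given $q$ and $j$ contribute at most
\begin{equation}\label{eq:qj}
C^q\,q!\,\frac{m^j}{j!}\,\max_{|x|\le2q/3-j}|W_{m-q}(x;d)|.
\end{equation}

For fixed $q\ge1$, Lemma~\ref{lem:srw} bounds \eqref{eq:qj} by $O(m^{\lfloor2q/3\rfloor-q}M_m)=O(M_m/m)$. For general $q\le m/2$, apply Cauchy's estimate to \eqref{eq:W} on the circle $|t|=\rho(1-q/m)$. On this circle, Lemma~\ref{lem:bessel} gives $|R_k|\le m/q$ and $|I_0(2t)^d|\le m^{|d|}$. Since $(1-q/m)^{-(m-q)}\le e^q$,
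$$
|W_{m-q}(x;d)|\le C^q\,(m-q)!\,\rho^{-m}m^{|d|}(m/q)^{|x|}.
$$
Also $m^j/j!\le e^q(m/q)^j$ and $q!\,(m-q)!\le m!\,(q/m)^q$. So the sum of \eqref{eq:qj} over $j$ is at most
$$
m!\,\rho^{-m}m^{|d|}\,(C_1q/m)^{q/3}
$$
for some constant $C_1\ge1$. Take $\varepsilon=1/(eC_1)$. The last factor is decreasing in $q$ for $q\le\varepsilon m$. Hence the terms with $Q\le q\le\varepsilon m$ add up to $O(m!\,\rho^{-m}m^{|d|+1-Q/3})$. This is $O(M_m/m)$ when $Q$ is a large enough constant. The finitely many values $q<Q$ were treated above.
\end{proof}

\subsection{A zero-free polydisc}

When no class is dominant, we apply Cauchy's estimate to \eqref{eq:E}. For this we need a polydisc on which $\Theta$ does not vanish and whose radii add up to more than $\rho$. The next lemma provides one, uniformly over all diagrams.

We use the following form of the matroid partition theorem \cite{Edm65}. A finite family of vectors is a union of two linearly independent subfamilies if every subfamily $X$ satisfies $|X|\le2\rk X$.

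\begin{lemma}\label{lem:polydisc}
Let $\cK_b=\{y\in\Z^b:\sum_{c\le b}y_cv_c=0\}$. Suppose that $\rho>u_1\ge\cdots\ge u_b>0$ and
$$
u_2+\cdots+u_b\le1.01\,(\rho-u_1).
$$
Then, whenever $|t_c|\le u_c$ for all $c\le b$,
$$
\sum_{y\in\cK_b\setminus\{0\}}\ \prod_{c\le b}|R_{y_c}(t_c)|\le0.85 .
$$
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:chords}(a), the family $v_1,v_1,v_2,\ldots,v_b$ satisfies the hypothesis of the partition theorem. The two copies of $v_1$ must lie in different subfamilies. So $\{2,\ldots,b\}=X_1\sqcup X_2$, where both $X_1\cup\{1\}$ and $X_2\cup\{1\}$ index independent vectors. It follows that restriction to $X_i$ is injective on $\cK_b$ for $i=1,2$.

Put $\Pi_i=\prod_{c\in X_i}\sum_k|R_k(t_c)|^2$ and $\mu=\sup_k|R_k(t_1)|$. By the Cauchy--Schwarz inequality, the sum in the lemma is at most
$$
\mu\sqrt{(\Pi_1-1)(\Pi_2-1)}\le\mu\bigl(\sqrt{\Pi_1\Pi_2}-1\bigr)
\le\mu\Bigl(\prod_{c\ge2}\frac1{1-u_c^2}-1\Bigr)\le\frac{\mu V}{1-V},
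\qquad V=\sum_{c\ge2}u_c^2 .
$$
Here we used Lemma~\ref{lem:bessel} and the inequality $V<1$, which we now verify.

Let $s=u_1/\rho$ and $\sigma=u_2+\cdots+u_b$. Then $u_1\le1.22s$ and $\sigma\le1.22(1-s)$. Hence
$$
V\le\sigma\min\{u_1,\sigma\}\le1.49\,(1-s)\min\{s,1-s\}\le0.373 .
$$
For $k\ne0$, Lemma~\ref{lem:bessel} gives $2|R_k(t_1)|^2\le(1-s)^{-2}$. Thus $\mu\le\max\{1,\,0.71/(1-s)\}$, and
$$
\mu V\le\max\{0.373,\ 0.71\cdot1.49/2\}\le0.53 .
$$
Finally, $0.53/(1-0.373)<0.85$.
\end{proof}

\subsection{Diagrams without a dominant class}

Put $r_m=m/\sqrt{\log m}$. The number of diagrams with $r(P)\le r_m$ is still superexponential. To compensate, we give the short classes radii that gain a factor $1/m$ for almost every chord.

\begin{proposition}\label{prop:spread}
Let $\varepsilon$ be as in Proposition~\ref{prop:dominant}. There is $\tau>\rho$ such that the sum of $\wt(P)|E_d(P)|$ over all $P\in\cP_m$ with $m_1<(1-\varepsilon)m$ and $r(P)\le r_m+2$ is at most $m!\,\tau^{-m}e^{o(m)}$.
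\end{proposition}

\begin{proof}
Choose $\tau>\rho$ so close to $\rho$ that
$$
\tau-u\le1.01\,(\rho-u)\qquad\text{for }0\le u\le(1-\varepsilon)\tau .
$$
In particular, $(1-\varepsilon)\tau<\rho$. Fix $P$ as in the statement. We will prove that
\begin{equation}\label{eq:single}
|E_d(P)|\le m!\,\tau^{-m}\,m^{-L}\,e^{o(m)},
\end{equation}
uniformly in $P$. Note that $L=o(m)$, and that there are at most $2L$ classes.

Set $m_c=0$ when $c$ exceeds the number of classes. Since $\sum_{c\ge1}m_c\le m$ and $\sum_{b\le\sqrt m}1/b\ge\frac12\log m$, there is an integer $b$ with
\begin{equation}\label{eq:b}
1\le b\le\sqrt m,\qquad b\,m_{b+1}\le3m/\log m .
\end{equation}
Call the classes $c\le b$ \emph{long}. Let $Z$ be the set of classes $c>b$ for which $v_c$ is not in the span of $v_1,\ldots,v_{c-1}$. Let $F$ be the set of the other classes $c>b$. Put $q=\sum_{c>b}m_c$ and $q_Z=\sum_{c\in Z}m_c$.

By Lemma~\ref{lem:chords}(a), we have $L-b\le|Z|\le L$. Moreover, $Z$ contains at least $k/2-b$ of the classes $b+1,\ldots,k$. Since $m_c$ is nonincreasing, summation by parts gives
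\begin{equation}\label{eq:qZ}
q\le2q_Z+b\,m_{b+1}.
\end{equation}

We choose the radii
$$
u_c=\frac{\tau m_c}m\quad(c\le b),\qquad u_c=\frac{\delta m_c}m\quad(c\in F),\qquad u_c=\frac12\quad(c\in Z),
$$
where $\delta>0$ is a small constant. On the polydisc $|t_c|\le u_c$, write
$$
\Theta(t)=(1+\eta(t))\prod_cI_0(2t_c),\qquad \eta(t)=\sum_{y\in\cK\setminus\{0\}}\prod_cR_{y_c}(t_c).
$$
We claim that $|\eta|\le0.9$.

The last nonzero entry of a vector $y\in\cK$ cannot have its index in $Z$. This has two consequences. A vector in $\cK$ that vanishes on $F$ is supported on the long classes, and a vector in $\cK$ is determined by its entries outside $Z$. By Lemma~\ref{lem:polydisc}, the vectors that vanish on $F$ contribute at most $0.85$ to $|\eta|$. For the others, we use $|R_k(t)|\le1$ for $|t|\le1/2$, which follows from Lemma~\ref{lem:bessel}. We also use $\sum_{k\ne0}|R_k(t)|\le C|t|$ for $|t|\le(1-\varepsilon)\tau$, which follows from the power series of $I_k$. Their contribution is at most
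$$
\prod_{c\le b}(1+Cu_c)\Bigl(\prod_{c\in F}(1+Cu_c)-1\Bigr)\le e^{C\tau}\bigl(e^{C\delta}-1\bigr).
$$
This is at most $0.05$ for small $\delta$, which proves the claim.

Thus $\Theta^d$ is holomorphic on the closed polydisc. Each $|\log I_0(2t_c)|$ is bounded there and there are $o(m)$ classes, so $|\Theta^d|\le e^{o(m)}$. By \eqref{eq:E} and Cauchy's estimate,
$$
|E_d(P)|\le e^{o(m)}\,|2d|^{m_0}\prod_{c\ge1}m_c!\,u_c^{-m_c}.
$$
Put $\theta=m_{b+1}/m\le3/\log m$. The factor $m_c!\,u_c^{-m_c}$ is at most
$$
em\Bigl(\frac m{e\tau}\Bigr)^{m_c}\quad(c\le b),\qquad
\Bigl(\frac m\delta\Bigr)^{m_c}\quad(c\in F),\qquad
\frac{(2m)^{m_c}\,\theta^{m_c-1}}m\quad(c\in Z).
$$
For large $m$ we also have $|2d|\le m/(e\tau)$. Since $(m/e)^m\le m!$, it follows that
$$
|E_d(P)|\le e^{o(m)}\,(em)^b\,m!\,\tau^{-m}\,C^q\,m^{-|Z|}\,\theta^{\,q_Z-|Z|}.
$$
By \eqref{eq:b} and \eqref{eq:qZ}, $C^q\le C^{2q_Z}e^{o(m)}$. For large $m$ we have $C^2\theta\le1$, so
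$$
C^{2q_Z}\theta^{\,q_Z-|Z|}\le C^{2|Z|}=e^{o(m)}.
$$
Finally, $(em)^bm^{-|Z|}\le(em^2)^bm^{-L}=e^{o(m)}m^{-L}$. This proves \eqref{eq:single}.

It remains to sum over $P$. We first choose the $r$ times that lie in blocks of size at least two, and then their partition. By Lemma~\ref{lem:chords}(b),
$$
\sum_{r(P)\le r_m+2}\wt(P)\,m^{-L(P)}\le\sum_{r\le r_m+2}\binom{m+1}r(eK)^r\sum_{L\le r}\Bigl(\frac rm\Bigr)^L=e^{o(m)},
$$
because $r_m=o(m)$. Together with \eqref{eq:single}, this proves the proposition.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

The diagrams with $r(P)>r_m$ remain. Their weights $w(P)$ can be factorially large, and we need the cancellation between them. We obtain it from a cluster expansion in a large integer dimension.

\begin{lemma}\label{lem:many}
Let $m\ge2$, $l\le m$ and $r\ge0$. For every integer $D$ with $m\le D\le2m$,
$$
\sum_{x\in\Z^D}\Bigl|\sum_{P\in\cP_l,\ r(P)=r}w(P)E(P;x)\Bigr|\le(Cm)^m\,m^{-r/4}.
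$$
\end{lemma}

\begin{proof}
Let $\lambda\in\C$ with $|\lambda|=m^{1/4}$. Replace $\gamma_k$ by $\lambda^k\gamma_k$ for all $k\ge2$. This multiplies $w(P)$ by $\lambda^{r(P)}$, and it replaces $g_k$ by
$$
g_k(\lambda)=\sum_{i=0}^k\binom ki(1-\lambda)^{k-i}\lambda^ig_i .
$$
Thus $g_0(\lambda)=g_1(\lambda)=1$ and $|g_k(\lambda)|\le(C|\lambda|)^k$. Let $G_l^\lambda(x)$ be the coefficient for the modified model. By Lemma~\ref{lem:lce} and Cauchy's formula in $\lambda$, it suffices to prove that
\begin{equation}\label{eq:Glambda}
\sum_x|G_l^\lambda(x)|\le(Cm)^m .
\end{equation}

We begin with an estimate for walks. Let $\rev(\omega)$ be the number of times at which $\omega$ is at a site that it has visited before. Consider simple random walk on $\Z^D$ and a time $2\le i\le m$. Condition on the walk up to time $i-2$. Then $\omega_i=\omega_{i-2}$ with probability $1/(2D)$, and $\omega_i$ equals any other given site with probability at most $2/(2D)^2$. So $i$ is a revisit with conditional probability at most $1/(2D)+m/(2D^2)\le1/m$. Separate the even and the odd times by the Cauchy--Schwarz inequality. Since $|\lambda|^4=m$, we obtain
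\begin{equation}\label{eq:revisit}
\sum_{\omega\text{ with }n\text{ steps}}|\lambda|^{2\rev(\omega)}\le(4D)^n\qquad(n\le m).
\end{equation}

Now work in a box $\Lambda$ so large that the coefficients of order at most $m$ do not depend on $\Lambda$. A \emph{polymer} is a connected multigraph $\Gamma$ formed by nearest-neighbor edges $e$ of $\Lambda$, with multiplicities $n_e$ and with even degrees $2k_y$. It is \emph{open} if it has legs at $0$ and at some site $x$. It is \emph{closed} if it has no legs and at least one edge. Write $V(\Gamma)$ for its set of sites and $n=\sum n_e$ for its number of edges. Its weight is
$$
\zeta(\Gamma)=\frac{\beta^n\,T(\Gamma)}{\prod_en_e!}\prod_yg_{k_y}(\lambda).
$$
Expanding $e^{\beta H}$ edge by edge gives the formal identity
\begin{equation}\label{eq:polymer}
\sum_{n\ge0}G_n^\lambda(x)\beta^n=\sum_{\Gamma\text{ open, from }0\text{ to }x}\zeta(\Gamma)\,\frac{\Xi_{\Lambda\setminus V(\Gamma)}}{\Xi_\Lambda}\pmod{\beta^{m+1}}.
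\end{equation}
Here $\Xi_\Lambda$ is the sum of $\prod\zeta$ over all families of site-disjoint closed polymers in $\Lambda$. For $N=0$ the closed polymers have weight zero, and \eqref{eq:polymer} is the sum over walks used in the proof of Lemma~\ref{lem:lce}. We discard all polymers with more than $m$ edges, which does not affect \eqref{eq:polymer}.

For a polymer with $n$ edges, $|T(\Gamma)|\le C^{n+1}\prod_y(k_y-1)!$. By \eqref{eq:best}, at least $\prod_y(k_y-1)!/\prod_en_e!$ nearest-neighbor paths $\omega$ traverse $\Gamma$. They start at $0$ in the open case, and at any prescribed site of $\Gamma$ in the closed case. Each of them satisfies $\sum_{k_y\ge2}k_y\le2\rev(\omega)$. Hence
$$
|\zeta(\Gamma)|\,e^{|V(\Gamma)|}\le C^{n+1}|\beta|^n\sum_{\omega\text{ traversing }\Gamma}|\lambda|^{2\rev(\omega)}.
$$
Let $|\beta|\le c/m$, where $c>0$ is a small constant. By \eqref{eq:revisit}, for every site $y$,
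$$
\sum_{\Gamma\text{ closed},\ y\in V(\Gamma)}|\zeta(\Gamma)|\,e^{|V(\Gamma)|}\le1,
\qquad
\sum_{\Gamma\text{ open}}|\zeta(\Gamma)|\,e^{|V(\Gamma)|}\le C .
$$
By the Koteck\'y--Preiss theorem \cite{KP86}, the first inequality implies that $\Xi_\Lambda\ne0$ and that $|\Xi_{\Lambda\setminus V}/\Xi_\Lambda|\le e^{|V|}$ for every $V\subset\Lambda$. So the right side of \eqref{eq:polymer} is holomorphic in $|\beta|\le c/m$, and the sum of its moduli over $x$ is at most $C$. Cauchy's formula in $\beta$ gives \eqref{eq:Glambda}.
\end{proof}

We can now combine the three estimates.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the part of either sum in \eqref{eq:expansion} that comes from the partitions with $r(P)>r_m$. It is a polynomial in $d$ of degree at most $m$. Apply Lemma~\ref{lem:many}, with $l=m$ for $\chi_m$ and with $l=m-1$ for $e_m$. At the integers $D\in[m,2m]$, this polynomial is bounded by $(Cm)^mm^{-r_m/4}$. By Lemma~\ref{lem:extrap}, its modulus at $d$ is at most
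$$
(Cm)^m\exp\bigl(-\tfrac14m\sqrt{\log m}\bigr)=O(M_m/m).
$$

For $\chi_m$, the other terms with $P\ne P^\circ$ add up to $O(M_m/m)$, by \eqref{eq:wt} and Propositions~\ref{prop:dominant} and~\ref{prop:spread}. By \eqref{eq:loop},
$$
\chi_m(d)=A\,W_m(0;d)+O(M_m/m).
$$

For $e_m$, the map $P\mapsto P^+$ is injective, with $r(P^+)\le r(P)+2$ and $|w(P)|\le\wt(P^+)$. So the same two propositions apply. We have $P^+=P^\circ$ only when all blocks of $P$ are singletons, and then $w(P)=1$. Hence
$$
e_m(d)=W_m(0;d)+O(M_m/m).
$$

Lemma~\ref{lem:srw} now gives both asymptotic formulas. The function $1/\Gamma(-d)$ vanishes exactly at $d=0,1,2,\ldots$. For every other $d$, the coefficients $e_{2n}(d)$ therefore grow faster than any exponential, and so do the $\chi_{2n}(d)$ when $A\ne0$.
\end{proof}

\noindent\emph{Remark.} For the Ising model, Theorem~\ref{thm:main} shows that the coefficient of $d$ in $\chi_{2n}(d)$ is asymptotic to $(-1)^n(2n)!\,\rho^{-2n}/n$. At $2n=20$ this is $6.1\times10^{15}$. For comparison, the exact coefficient in \cite[Table~I]{BP12}, where the expansion variable is $\tanh\beta$, is $5.6\times10^{15}$.

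\begin{proposition}\label{prop:zeros}
Assume that $A\ne0$.
\begin{enumerate}[label=(\alph*)]
\item If $d$ is real and is not a nonnegative integer, then $\chi_{2n}(d)\chi_{2n+2}(d)<0$ for all large $n$.
\item Let $R>0$ be a non-integer. For large $n$, the zeros of $\chi_{2n}$ in $|d|\le R$ are real and simple. There is exactly one within $O(1/n)$ of each integer in $[0,R]$, and there are no others.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) is immediate from Theorem~\ref{thm:main}. For (b), divide $\chi_{2n}(d)$ by the zero-free entire function $(-1)^n(2n)!\,\rho^{-2n}n^{-d-1}$. The quotient differs from $Ah^d/\Gamma(-d)$ by $O(1/n)$, uniformly in $|d|\le R$. The latter function has simple zeros at the nonnegative integers and no others. Rouch\'e's theorem locates the zeros of $\chi_{2n}$. They are real because $\chi_{2n}$ has real coefficients and each small disc about an integer contains only one of them.
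\end{proof}

Our last result makes no reference to polynomial interpolation.

\begin{corollary}\label{cor:carlson}
Consider the Ising model, an $N$-vector model, or the self-avoiding walk. Let $d_0$ be a positive integer, and let $c,p>0$ and $0\le\kappa<\pi$. There is no function $\Phi(\beta,d)$, holomorphic near the set
$$
\Omega=\{(\beta,d):\Ree d\ge d_0,\ |\beta|\le c\,|d|^{-p}\},
$$
such that $e^{-\kappa|d|}|\Phi(\beta,d)|$ is bounded on $\Omega$ and $\Phi(\beta,D)$ equals the susceptibility on $\Z^D$ for every integer $D\ge d_0$ and all sufficiently small $\beta>0$.
\end{corollary}

\begin{proof}
Suppose that $\Phi$ exists, and write $\Phi(\beta,d)=\sum_m\Phi_m(d)\beta^m$. By Cauchy's estimate, $|\Phi_m(d)|\le Ce^{\kappa|d|}(|d|^p/c)^m$. So $\Phi_m-\chi_m$ is holomorphic and of exponential type less than $\pi$ in $\Ree d\ge d_0$, and it vanishes at the integers there. By Carlson's theorem \cite[Theorem~9.2.1]{Boa54}, $\Phi_m=\chi_m$. Then $\sum\chi_m(d_0+\frac12)\beta^m$ has positive radius of convergence. This contradicts Theorem~\ref{thm:main}.
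\end{proof}

These results settle the convergence of the dimensionally continued series. They do not exclude an interpolation in $d$ that is singular at $\beta=0$ and has the series only as an asymptotic expansion, as happens for the Gaussian model. We do not know whether the Ising model has one.

\end{document}
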